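# A short construction of the 2D Yang–Mills Langevin dynamic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short and self-contained proof of the theorem of Chandra, Chevyrev, Hairer and Shen that the stochastic Yang–Mills heat flow on the two-dimensional torus is locally well posed, is gauge covariant, and induces a Markov process on a Polish space of gauge orbits.

The proof uses neither regularity structures nor paracontrolled calculus. The equation is solved by a Picard iteration with classical products and one commutator estimate. In complex notation, the only quadratic term which is not a divergence is complex bilinear. Gauge covariance then comes from the vanishing of the bracket of conformal martingales.

## 1 Introduction

Let $G\subset U(N)$ be a compact Lie group, and equip its Lie algebra $\mathfrak g$ with an Ad-invariant inner product. With the DeTurck term included, the Langevin dynamic of the Yang–Mills action on $\mathbb T^2$ is
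$$\partial_tA_i=\Delta A_i+\mathcal N_i(A)+\xi_i,\qquad \mathcal N_i(A)=[A_j,2\partial_jA_i-\partial_iA_j+[A_j,A_i]].\tag{1.1}$$
Here $\xi=(\xi_1,\xi_2)$ is a $\mathfrak g^2$-valued space-time white noise, and repeated indices are summed. A map $g\colon\mathbb T^2\to G$ acts on $1$-forms by $A^g=\mathrm{Ad}_gA-(dg)g^{-1}$.

Mollifying the noise destroys the formal covariance of (1.1) under this action. The main theorem of [CCHS22] says that one finite mass term restores it in the limit, so that (1.1) defines a Markov process on gauge orbits. We reprove this theorem, together with the other main results of that paper.

### 1.1 Outline of results

Put $a=A_1+iA_2$, $\partial=\partial_1-i\partial_2$, $\bar\partial=\partial_1+i\partial_2$ and $m=\frac12[\bar a,a]=i[A_1,A_2]$. With $D_j=\partial_j+\mathrm{ad}_{A_j}$ and $F$ the curvature, we have
$$\Delta A_i+\mathcal N_i(A)=D_jF_{ji}+D_i\partial_jA_j,\qquad \partial a+m=\partial_jA_j+iF_{12}.$$
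The drift in (1.1) is therefore $(\bar\partial+\mathrm{ad}_a)(\partial a+m)$, that is,
$$\mathcal N_1+i\mathcal N_2=[a,\partial a]+\bar\partial m+[a,m].\tag{1.2}$$
The proof has three ingredients.

1. After the explicit stochastic terms are subtracted, the derivative of the remainder equals an ordinary product plus a Hölder function. Taking that function as a second unknown makes every product classical.
2. The noise $\xi_1+i\xi_2$ has no covariance with itself. Only one Wick contraction survives, and the mass counterterm follows from a one-line identity.
3. For the same reason, commuting a rotation of the noise with a spatial mollifier produces no Itô correction in $[a,\partial a]$. This gives covariance of the limit. The statement for space-time mollifiers follows from Lusin's theorem, with no second renormalisation.

### 1.2 Relation to previous work

The proof in [CCHS22] uses regularity structures [Hai14] and the general BPHZ machinery. It also develops a vector-valued version of that theory, a second structure with $\varepsilon$-dependent norms, and new spaces of singular modelled distributions. The arguments of [CCHS24, CS26] are in the same framework, and [CS26] proves a stronger uniqueness property of the mass. Global results for the Yang–Mills–Higgs model are proved in [BCHZ26].

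The closest work is that of Bringmann and Cao [BC23]. Using paracontrolled calculus, they prove local existence and a pathwise form of covariance, in Hölder–Besov spaces and for spatial mollification. We take from them the idea of comparing a mollifier with its conjugate by $\mathrm{Ad}_g$. They also observed that spatial mollification needs no counterterm. Corollary 5.2 shows that it gives the same solution as [CCHS22], as they expected.

Several other ideas are borrowed.

- The subtraction of stochastic terms is from [DPD03].
- The second unknown is a version of the controlled remainder of [GIP15], in the spirit of the elementary approach of [HL15]. Similar corrected derivatives appear in [BM26].
- Complex notation for connections on surfaces is classical [AB83, Don85].
- The state space is due to [Che19, CCHS22]. The reduction of the transformed equation to one with additive noise is from [CCHS22].

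The simplification lies in Sections 4 to 6.3. Sections 3 and 6.4 are condensed versions of arguments in [CCHS22], with a different orbit metric and restarting rule. No result from the Yang–Mills papers above is used as an input.

### 1.3 Outline of the paper

Section 2 states the results and Section 3 treats the state space. Sections 4 and 5 contain the deterministic and stochastic parts of the solution theory. Section 6 proves gauge covariance and constructs the Markov process.

### 1.4 Notation and conventions

We fix $\alpha\in(\frac23,1)$, and then $\kappa>0$ sufficiently small in terms of $\alpha$. Let $L_G$ be the space of linear maps of $\mathfrak g$ commuting with Ad. It contains $\mathrm{Cas}=\sum_e\mathrm{ad}_e^2$, where $e$ runs over an orthonormal basis. Linear maps and brackets are extended complex-linearly to $\mathfrak g_{\mathbb C}$. We identify $A$ with $a$.

A *mollifier* is a function $\chi\in C_c^\infty(\mathbb R\times\mathbb R^2)$ of integral one, and $\chi^\varepsilon(t,x)=\varepsilon^{-4}\chi(t/\varepsilon^2,x/\varepsilon)$. It is *non-anticipative* if it vanishes for $t<0$.

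We write $\|\cdot\|_\gamma$ for the norm of $B^\gamma_{\infty,\infty}(\mathbb T^2)$, and $\mathcal C^\gamma$ for the closure of the smooth functions in that norm. Set $L=\partial_t-\Delta+1$ and $P_t=e^{t(\Delta-1)}$. Let $\mathcal If(t)=\int_{-\infty}^tP_{t-s}f(s)\,ds$, and let $\mathcal I_0$ be the same integral started at $0$.

We use the following standard facts [BCD11, FH20].

- **Products.** $\|fg\|_\gamma\lesssim\|f\|_\gamma\|g\|_{\gamma'}$ if $\gamma\le\gamma'$ and $\gamma+\gamma'>0$.
- **Heat flow.** $\|P_tf\|_{\gamma+\beta}\lesssim t^{-\beta/2}\|f\|_\gamma$ for $\beta\ge0$, and $\|(P_t-1)f\|_{\gamma-\beta}\lesssim t^{\beta/2}\|f\|_\gamma$ for $\beta\in[0,2]$. Hence, if $\|f(t)\|_\beta\le t^{-\sigma}$ with $\sigma<1$, then
$$\|\mathcal I_0f(t)\|_\gamma\lesssim t^{1-\sigma-(\gamma-\beta)/2},\qquad\beta\le\gamma<\beta+2.\tag{1.3}$$
- **Young's estimate.** $|\int_0^1y\,dx-y_0(x_1-x_0)|\lesssim[y]_\beta[x]_\gamma$ for Hölder seminorms with $\beta+\gamma>1$.
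- **Kolmogorov's criterion.** Let $\Delta_j$ be the Littlewood–Paley blocks. Suppose that all $L^q(\mathbf P)$ norms of $\Delta_jf(0,x)$ and of $|t-s|^{-\beta}\Delta_j(f(t,x)-f(s,x))$ are $O(\nu2^{-j\gamma})$. Then all $L^q(\mathbf P)$ norms of $\|f\|_{C^{\beta-\delta}([0,T],\mathcal C^{\gamma-\delta})}$ are $O(\nu)$, for any small $\delta>0$.

For a metric space $E$, let $E^{\rm sol}$ consist of the paths $f$ which are continuous up to a lifetime $T[f]\le\infty$ and equal a cemetery state $\dagger$ from then on. If $T[f]<\infty$, we require that $d(f(t),o)\to\infty$ as $t\uparrow T[f]$, for a fixed point $o$.

Convergence $f_n\to f$ means uniform convergence on compact subsets of $[0,T[f])$. This is the topology of the metric in [CCHS22]. Indeed, the $n$-th term of that metric compares paths uniformly on $[0,n]$ and discards them once their running supremum reaches $2n$.

**Lemma 1.1.** *Let $\omega_n\to\omega$ in probability in a Polish space, all with the same law. Then $f(\omega_n)\to f(\omega)$ in probability for every Borel map $f$ into a separable metric space.*

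*Proof.* By Lusin's theorem, $f$ is uniformly continuous on a compact set of measure arbitrarily close to one. ∎

## 2 Main results

The four theorems below are Theorems 2.1, 2.4, 2.9 and 2.13 of [CCHS22]. The independence of the mollifier in their Theorem 2.9(ii) is included in our Theorem 2.2.

### 2.1 State space and solution theory

For a smooth $1$-form $A$, write $A(\ell)$ for its integral along a segment and $A(\partial Q)$ for its integral around a triangle. Set
$$|A|_{\rm gr}=\sup_\ell\frac{|A(\ell)|}{|\ell|^\alpha},\qquad|A|_\alpha=|A|_{\rm gr}+\sup_Q\frac{|A(\partial Q)|}{|Q|^{\alpha/2}},$$
where $\ell$ and $Q$ have diameter at most $\frac14$. Let $\Omega^1_\alpha$ be the completion of the smooth forms under $|\cdot|_\alpha$. Let $\mathfrak G$ be the closure of $C^\infty(\mathbb T^2,G)$ in $\mathcal C^\alpha$.

**Theorem 2.1.**

1. *For $\beta\in(\frac2\alpha-2,1]$, the holonomy $\mathrm{hol}(A,\gamma)$ is defined on $\Omega^1_\alpha\times C^{1,\beta}([0,1],\mathbb T^2)$. It is Hölder continuous on bounded sets, with the uniform distance on curves.*
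2. *There are continuous embeddings $\mathcal C^{\alpha/2}\subset\Omega^1_\alpha\subset\mathcal C^{\alpha-1}$.*
3. *The group $\mathfrak G$ acts continuously on $\Omega^1_\alpha$. The quotient topology of $\mathfrak O=\Omega^1_\alpha/\mathfrak G$ is induced by a complete separable metric.*
4. *Two forms are gauge equivalent if and only if their holonomies along piecewise affine loops based at a given point are simultaneously conjugate.*

Define
$$C_\chi=\mathrm{Cas}\iint\chi(z)\chi(z')H(z-z')\,dz\,dz',\qquad H(t,x)=\frac{\mathbf 1_{t>0}}{4\pi}e^{-|x|^2/4t}.$$

**Theorem 2.2 (Local existence).** *Let $\chi$ be a mollifier, $C\in L_G$ and $A_\circ\in\Omega^1_\alpha$. As $\varepsilon\to0$, the solution of*
$$\partial_tA=\Delta A+\mathcal N(A)+CA+\chi^\varepsilon*\xi,\qquad A(0)=A_\circ,\tag{2.1}$$
*converges in probability in $(\Omega^1_\alpha)^{\rm sol}$. The limit depends on $(\chi,C)$ only through $C-C_\chi$.*

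### 2.2 Gauge covariance and the Markov process on orbits

Let $\mathcal S=\Omega^1_\alpha\times\mathfrak G$. For $X=(A,g)$, put $|X|=|A|_\alpha+\|g\|_\alpha$ and $h=(dg)g^{-1}$. Given $C_1,C_2\in L_G$, we denote by $\mathrm{SYM}(C_1,C_2;f)$ the system
$$\partial_tA=\Delta A+\mathcal N(A)+C_1A+C_2h+f,\qquad(\partial_tg)g^{-1}=\partial_jh_j+[A_j,h_j].$$
A solution is an element $X\in\mathcal S^{\rm sol}$ which, on $(0,T[X])$, is continuous with values in $C^\infty$ and satisfies the equations as a distribution.

**Theorem 2.3 (Gauge covariance).** *Let $\chi$ be non-anticipative, $C,C'\in L_G$ and $(A_\circ,g_\circ)\in\mathcal S$. Consider the two problems*
$$(B,g)\text{ solves }\mathrm{SYM}\big(C,C;\mathrm{Ad}_g(\chi^\varepsilon*\xi)\big),\tag{2.2}$$
$$(\hat A,\hat g)\text{ solves }\mathrm{SYM}\big(C,C-C';\chi^\varepsilon*(\mathrm{Ad}_{\hat g}\xi)\big),\tag{2.3}$$
*both started from $X_\circ=(A_\circ^{g_\circ},g_\circ)$, with $\hat g=1$ at negative times.*

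1. *Fix $\varepsilon>0$ and replace $\xi$ by $\chi^{\varepsilon'}*\xi$ at positive times in (2.3). As $\varepsilon'\to0$, the solutions converge almost surely in $\mathcal S^{\rm sol}$ to a limit which is smooth for $t>0$. This limit is what we mean by the solution of (2.3).*
2. *As $\varepsilon\to0$, both $(B,g)$ and $(\hat A,\hat g)$ converge in probability in $\mathcal S^{\rm sol}$. If $C'=C_\chi$, the limits coincide.*
3. *If $C'\ne C_\chi$, then for some $g_\circ$ the limits differ, even modulo the kernel of the action of $\mathfrak G$.*

In [CCHS22], the convergence in item 2 is stated after identifying $g$ with $(\mathrm{Ad}_g,h)$. That version follows from ours: this map is continuous by Lemma 3.1, and $g$ is bounded whenever $h$ is, by (3.1).

Let $\Phi_{s,t}$ be the flow on $\Omega^1_\alpha$ given by Theorem 2.2 with $C=C_\chi$. Let $\pi$ be the projection onto $\mathfrak O$, and put $\mathfrak r(A)=\inf_g|A^g|_\alpha$. A filtration $(\mathscr F_t)$ is *admissible* if the noise is adapted to it and the noise after time $t$ is independent of $\mathscr F_t$.

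**Definition 2.4.** A process $A$ with $A(0)=A_\circ$, càdlàg for $t>0$, is *generative* if there are a white noise, an admissible filtration, stopping times $0=\sigma_0\le\sigma_1\le\dots$ and $\mathscr F_{\sigma_j}$-measurable $g_j\in\mathfrak G$ with the following properties.

- $A(0+)=A_\circ^{g_0}$, and $A(t)=\Phi_{\sigma_j,t}(A(\sigma_j+))$ for $\sigma_j<t<\sigma_{j+1}$.
- $A(\sigma_{j+1})=\Phi_{\sigma_j,\sigma_{j+1}}(A(\sigma_j+))^{g_{j+1}}$.
- $T^*=\lim\sigma_j$ is the hitting time of $\dagger$. If it is finite, then $A=\dagger$ from then on and $\mathfrak r(A(t))\to\infty$ as $t\uparrow T^*$.

**Theorem 2.5.** *For every $A_\circ$ and every white noise, there is a generative Markov process for the filtration of that noise. For any generative process, the law of $\pi A$ depends only on $\pi A_\circ$. These laws form a time-homogeneous Markov family on $\mathfrak O\cup\{\dagger\}$, with paths in $\mathfrak O^{\rm sol}$.*

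## 3 Construction of the state space

### 3.1 Line integrals

We first check that $\Omega^1_\alpha$ is the space of [CCHS22]. The norm used there is $\sup|A(\ell)-A(\ell')|/\varrho(\ell,\ell')^\alpha$. Call two segments close if their corresponding endpoints are within $\frac14(|\ell|\wedge|\ell'|)$ of each other. For close segments, $\varrho$ is the sum of these two distances and the square root of the area of the convex hull. Otherwise $\varrho=|\ell|+|\ell'|$.

Two close segments differ by two connecting segments and the boundaries of two triangles in the hull. So that norm is $\lesssim|A|_\alpha$. Conversely, taking $\ell'$ to be a point bounds $|A|_{\rm gr}$. Every triangle splits into two right-angled ones. If the legs are $l_1\ge l_2$, the two long sides satisfy $\varrho\lesssim(l_1l_2)^{1/2}$, and $l_2\le(l_1l_2)^{1/2}$. The norms are thus equivalent.

For such a triangle, $|A(\partial Q)|\lesssim\|A\|_{\alpha/2}(l_1l_2^{\alpha/2}+l_2)$, so $|A|_\alpha\lesssim\|A\|_{\alpha/2}$. Integrating a rescaled test function by parts along coordinate lines gives $\|A\|_{\alpha-1}\lesssim|A|_{\rm gr}$.

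Since the norm is translation invariant, $P_t$ is a strongly continuous contraction semigroup on $\Omega^1_\alpha$. As $P_tA$ depends only on the image of $A$ in $\mathcal C^{\alpha-1}$, the map into $\mathcal C^{\alpha-1}$ is injective. This proves item 2 of Theorem 2.1.

**Lemma 3.1.** *For matrix-valued $u$ and $A$, one has $|du|_\alpha=|du|_{\rm gr}\asymp[u]_\alpha$ and*
$$|uA|_{\rm gr}\lesssim\|u\|_{1/2}|A|_\alpha,\qquad|uA|_\alpha\lesssim\|u\|_\alpha|A|_\alpha.$$
*The same bounds hold for $Au$.*

*Proof.* The first claim is immediate, and the second is Young's estimate. For the third, normalise both norms and take a right-angled triangle as above. Parametrise its long sides by $[0,1]$ from their common vertex. Let $x,x'$ be the running integrals of $A$ along them, and $y,y'$ the values of $u$.

These four paths have $\alpha$-Hölder seminorms $\lesssim l_1^\alpha$. The increments of $x-x'$ and $y-y'$ over an interval of length $r$ are bounded by a multiple of
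$$\min\{(l_1r)^\alpha,\ l_2^\alpha+(l_1l_2r)^{\alpha/2}\}\lesssim(l_1l_2r)^{\alpha/2}.$$
Since $\alpha+\alpha/2>1$ and $y_0=y_0'$, Young's estimate bounds $\int(y-y')\,dx+\int y'\,d(x-x')$ by a multiple of $(l_1l_2)^{\alpha/2}$. The short side contributes $O(l_2^\alpha)$. ∎

### 3.2 The orbit space

By Lemma 3.1, the action extends to $\mathcal S$ and is Lipschitz on bounded sets. From $dg=gA-A^gg$ we get $\|g\|_\alpha\lesssim1+(|A|_\alpha+|A^g|_\alpha)\|g\|_{1/2}$. Since $g$ is unitary, interpolation gives $\|g\|_{1/2}\lesssim\|g\|_\alpha^{1/(2\alpha)}$. Therefore
$$\|g\|_\alpha\lesssim(1+|A|_\alpha+|A^g|_\alpha)^4.\tag{3.1}$$

Orbits are closed. Indeed, if $A^{g_n}$ converges, then a subsequence of $g_n$ converges in $\mathcal C^{1/2}$ by (3.1). Along it, $dg_n=g_nA-A^{g_n}g_n$ is Cauchy for $|\cdot|_{\rm gr}$, so $g_n$ converges in $\mathfrak G$.

For an orbit $x$, let $f_x(B)=\inf_{A\in x}|A-B|_\alpha$. Following Busemann's construction for closed sets [Bus55], define the metric
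$$D(x,y)=\sup_{B\in\Omega^1_\alpha}(1+|B|_\alpha)^{-2}|f_x(B)-f_y(B)|.$$
Note that $|\mathfrak r(x)-\mathfrak r(y)|\le D(x,y)$ and $|f_x(B)-f_y(B)|\le|B|_\alpha+\mathfrak r(x)+\mathfrak r(y)$.

When $A,A',B$ are bounded, near-minimisers $A^g$ for $f_{\pi A}(B)$ have bounded $g$ by (3.1). Hence $|f_{\pi A}(B)-f_{\pi A'}(B)|\lesssim|A-A'|_\alpha$. The weight takes care of large $B$, so $\pi$ is continuous.

Conversely, $f_y(A)\le(1+|A|_\alpha)^2D(\pi A,y)$, so $\pi$ is open. The same bound lifts a sufficiently fast subsequence of any Cauchy sequence to a Cauchy sequence in $\Omega^1_\alpha$. This proves item 3.

### 3.3 Holonomies

For $\gamma$ as in item 1, a triangle inscribed in $\gamma|_{[s,t]}$ has area $\lesssim|t-s|^{2+\beta}$, and $\vartheta=(2+\beta)\alpha/2>1$. The sewing lemma [FH20] gives a path $\gamma_A\in C^\alpha$, linear in $A$. Its increments differ from the integrals of $A$ over chords by $O(|A|_\alpha|t-s|^\vartheta)$. Comparison with inscribed polygons with $n$ sides gives
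$$\|\gamma_A-\gamma'_A\|_\infty\lesssim|A|_\alpha\big(n^{1-\vartheta}+n\|\gamma-\gamma'\|_\infty^{\alpha/2}\big).$$
After optimising in $n$ and interpolating, we find that $\gamma_A\in C^{2/3}$ is Hölder continuous in $(A,\gamma)$. The holonomy is the endpoint of the solution of the Young equation $dy=y\,d\gamma_A$, $y_0=1$. This solution is locally Lipschitz in $\gamma_A$, which proves item 1.

By density, $\mathrm{hol}(A^g,\gamma)=g(\gamma_0)\,\mathrm{hol}(A,\gamma)\,g(\gamma_1)^{-1}$. Conversely, suppose that $k\in G$ conjugates the holonomies of $A$ at a base point to those of $B$. Then
$$g(y)=\mathrm{hol}(B,\gamma)^{-1}\,k\,\mathrm{hol}(A,\gamma)$$
does not depend on the path $\gamma$ from the base point to $y$. It satisfies $dg=gA-Bg$ along segments.

Forms in $\Omega^1_\alpha$ satisfy $A(\ell)=o(|\ell|^\alpha)$ uniformly, so $g\in\mathcal C^\alpha$. Mollifying $g$ and projecting onto $G$ shows that $g\in\mathfrak G$. Thus $B=A^g$, which completes the proof of Theorem 2.1. ∎

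## 4 Deterministic solution theory

### 4.1 The remainder equation

A *regular input* consists of $c\in L_G$ and $\psi,\phi,Y\in C^{1/4}_{\rm loc}(\mathbb R_+,C^\infty(\mathbb T^2,\mathfrak g_{\mathbb C}))$ with $L\phi=\psi$. It determines the following functions and real-linear multiplication operators:
$$M=\tfrac12[\bar\psi,\psi],\qquad Z=[\psi,2\partial Y+M]-c\psi,\qquad f=L\psi+LY-[\psi,\partial\psi]-\bar\partial M,$$
$$\mu b=\tfrac12\big([\bar\psi,b]+[\bar b,\psi]\big),\qquad\Lambda b=[b,\partial^2\phi]+\tfrac12\big([\Delta\bar\phi,b]+[\bar b,\Delta\phi]\big),$$
$$\Xi b=[\psi,2\Lambda b+\mu b]-cb.$$
Let $\mathcal X$ be the closure of the set of tuples $\mathbb X=(\psi,\phi,M,\Xi,Y,Z)$ under the following norms on bounded time intervals:
$$\psi\in C(\Omega^1_\alpha\cap\mathcal C^{-\kappa}),\qquad\phi\in C(\mathcal C^{2-\kappa}),\qquad M,\Xi\in C(\mathcal C^{-\kappa}),$$
$$Y\in C(\mathcal C^{1-\kappa})\cap C^{1/5}(\mathcal C^{3\kappa}),\qquad Z\in L^{1/\kappa}(\mathcal C^{-\kappa}).$$
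This is a Polish space on which time shifts act continuously.

Consider $\mathrm{SYM}(C_1-c,C_2;f)$ for a regular input, and write
$$a=\psi+b,\qquad b=Y+u,\qquad w=\partial u-\Lambda b.$$
Then $m=M+\mu b+\frac12[\bar b,b]$, and
$$[a,\partial a]=[\psi,\partial\psi]+\partial[b,\psi]+2[\psi,\partial b]+[b,\partial b],$$
$$[\psi,2\partial b+m]=Z+\Xi b+ca+[\psi,2w+\tfrac12[\bar b,b]].$$
By (1.2), the system becomes $Lu=\Gamma+Z+N$ and $Lg=N'$, where
$$\begin{aligned}\Gamma&=\partial[b,\psi]+\bar\partial(\mu b),\\ N&=\Xi b+[\psi,2w+\tfrac12[\bar b,b]]+[b,\partial b+m]+\tfrac12\bar\partial[\bar b,b]+(C_1+1)a+C_2h,\\ N'&=g-(\partial_jg)g^*\partial_jg+[A_j,(\partial_jg)g^*]g.\end{aligned}$$
For matrix-valued $g$, we interpret $h$ as the projection of $(dg)g^*$ onto $\mathfrak g$. With $u_\circ=a_\circ-\psi(0)-Y(0)$, the mild form is
$$\begin{aligned}u&=P_tu_\circ+\mathcal I_0(\Gamma+Z+N),\\ w&=\partial P_tu_\circ+\partial\mathcal I_0(Z+N)+(\partial\mathcal I_0\Gamma-\Lambda b),\\ g&=P_tg_\circ+\mathcal I_0N'.\end{aligned}\tag{4.1}$$
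We now regard $(u,w,g)$ as independent unknowns. The last bracket in the second line is handled by the next lemma, in which $\nabla^2$ is any second-order spatial derivative.

**Lemma 4.1.** *Let $L\phi=\psi$, with $\|\psi(t)\|_{-\kappa}+\|\phi(t)\|_{2-\kappa}\le1$ for $t\le T\le1$. Suppose that, for some $\theta\in[0,1)$ and all $t/2\le s\le t\le T$,*
$$\|b(t)\|_{1/2}\le t^{-\theta},\qquad\|b(t)-b(s)\|_{3\kappa}\le t^{-\theta}(t-s)^{1/5}.$$
*Then $\|\nabla^2\mathcal I_0(b\psi)(t)-b(t)\nabla^2\phi(t)\|_{3\kappa}\lesssim t^{-\theta-2\kappa}$.*

*Proof.* Duhamel's formula for $\phi$ on $[t/2,t]$ writes the difference as
$$\int_0^{t/2}\nabla^2P_{t-s}(b\psi)(s)\,ds-b(t)\nabla^2P_{t/2}\phi(t/2)$$
$$+\int_{t/2}^t\nabla^2P_{t-s}\big((b(s)-b(t))\psi(s)\big)\,ds+\int_{t/2}^t[\nabla^2P_{t-s},b(t)]\psi(s)\,ds.$$
The first three terms obey the bound by the product and heat flow estimates. In particular, $\nabla^2P_r\colon\mathcal C^{-\kappa}\to\mathcal C^{3\kappa}$ has norm $\lesssim r^{-1-2\kappa}$.

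For the last term, let $\|b\|_{1/2}\le1$. The kernel of $[\nabla^2P_r,b]$ contains the factor $b(y)-b(x)$, so its norm on $L^\infty$ is $\lesssim r^{-3/4}$. Estimating its two terms separately, its norm from $B^{-1/4}_{\infty,\infty}$ to $B^{1/2}_{\infty,\infty}$ is $\lesssim r^{-11/8}$. Real interpolation with parameter $6\kappa$ bounds its norm from $\mathcal C^{-\kappa}$ to $\mathcal C^{3\kappa}$ by a multiple of $r^{-4/5}$, which is integrable. ∎

### 4.2 The solution map

**Proposition 4.2.** *There is a continuous map*
$$(s,X_\circ,\mathbb X,C_1,C_2)\mapsto\Phi^{C_1,C_2}_{s,s+\cdot}(X_\circ;\mathbb X)\in\mathcal S^{\rm sol},$$
*defined on $\mathbb R_+\times\mathcal S\times\mathcal X\times L_G^2$, with the following properties.*

1. *For a regular input, it is the unique solution of $\mathrm{SYM}(C_1-c,C_2;f)$ started from $X_\circ$ at time $s$.*
2. *It satisfies $\Phi_{t,t'}\circ\Phi_{s,t}=\Phi_{s,t'}$.*
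3. *On bounded sets of arguments, the lifetime exceeds some $T>0$. For $t\le T$, one has $\|g(s+t)\|_{1+3\kappa}\lesssim t^{-1/2}$ and*
$$\big|a(s+t)-(\psi+Y)(s+t)-P_t\big(a_\circ-(\psi+Y)(s)\big)\big|_\alpha\lesssim t^\kappa.$$

*Proof. Step 1: contraction.* Take $s=0$ and $T\le1$, and set $\theta(\gamma)=(\gamma+1-\alpha)/2$. We solve (4.1) in the norm given by the supremum over $t/2\le t'<t\le T$ of
$$\sum_{\gamma\in\{3\kappa,\frac12,1-2\kappa\}}t^{\theta(\gamma)}\|u(t)\|_\gamma+t^{\theta(1/2)}\frac{\|u(t)-u(t')\|_{3\kappa}}{(t-t')^{1/5}}$$
$$+\,t^{\theta(1+3\kappa)}\|w(t)\|_{3\kappa}+\|g(t)\|_\alpha+t^{\theta(3\kappa)}\|g(t)\|_{1+3\kappa}.$$
The terms coming from $u_\circ\in\mathcal C^{\alpha-1}$ and $g_\circ\in\mathcal C^\alpha$ are bounded in this norm. On a ball, $b=Y+u$ satisfies the same bounds as $u$, and the product estimate gives
$$\|\Gamma\|_{-1-\kappa}\lesssim t^{-\theta(3\kappa)},\qquad\|N\|_{-2\kappa}\lesssim t^{-\theta(3\kappa)-\theta(1+3\kappa)},\qquad\|N'\|_{-\kappa}\lesssim t^{-2\theta(3\kappa)}.$$
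The worst exponent is $\frac32-\alpha+3\kappa<1$. By (1.3), and by Hölder's inequality in time for $Z$, each of
$$\begin{aligned}&\|\mathcal I_0\Gamma\|_\gamma&&(0<\gamma\le1-2\kappa),\\&\|\mathcal I_0(Z+N)\|_\gamma&&(0<\gamma\le1+3\kappa),\\&\|\mathcal I_0N'\|_{1+\gamma}&&(\alpha-1\le\gamma\le3\kappa)\end{aligned}$$
is bounded by a multiple of
$$t^{\alpha/2-4\kappa-\theta(\gamma)}.\tag{4.2}$$
For the time increment of $v=\mathcal I_0(\Gamma+Z+N)$, write
$$v(t)-v(t')=(P_{t-t'}-1)v(t')+\int_{t'}^tP_{t-r}(\Gamma+Z+N)(r)\,dr.$$
The same bounds show that its $\mathcal C^{3\kappa}$ norm is $\lesssim(t-t')^{1/5}t^{1/5-\theta(1/2)}$. Finally, $\partial\mathcal I_0\Gamma-\Lambda b$ is a finite sum of expressions as in Lemma 4.1. Its $\mathcal C^{3\kappa}$ norm is therefore $\lesssim t^{1/5-\theta(1+3\kappa)}$.

All these terms thus gain a factor $T^{1/5}$. They are multilinear, so the same estimates hold for differences. For small $T$ we obtain a unique fixed point, which is locally Lipschitz in all the data and satisfies $w=\partial u-\Lambda b$.

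At $\gamma=\alpha/2$, the exponent in (4.2) is $\frac{3\alpha}4-\frac12-4\kappa\ge\kappa$. Together with Theorem 2.1(2), this gives item 3. It also shows that $(a,g)$ is continuous in $\Omega^1_\alpha\times\mathcal C^\alpha$ up to $t=0$, with continuous dependence on the data in that norm.

*Step 2: $g$ takes values in $G$.* For a regular input, parabolic bootstrapping shows that the fixed point is smooth in space for $t>0$. This holds up to $t=0$ if the initial condition is smooth.

In that case, let $n(g)$ be the difference between $g$ and its nearest point in $G$. As long as $g$ is close to $G$, the chain rule expresses $(\partial_t-\Delta)n(g)$ as a smooth function of $(A,g,\nabla g)$. This function vanishes when $g\in G$ and $\nabla g$ is tangent, because the equation for $g$ is then tangential. Hence
$$|(\partial_t-\Delta)n|\lesssim|n|+|\nabla n|,$$
and an $L^2$ energy estimate gives $n=0$. The general case follows by density.

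*Step 3: maximal solutions.* Define $\Phi$ by restarting the local solution repeatedly. For a regular input, the result is a classical solution. By uniqueness of smooth solutions, it does not depend on the steps and satisfies item 2.

Any compact part of the interval of existence is covered by finitely many steps. On that part, Step 1 shows that the solution is the uniform limit of the solutions for nearby data, and in particular of classical ones. So independence of the steps, item 2 and continuity hold for all inputs.

Locally in time, the step size is bounded below in terms of $|X(t)|$. Hence $|X(t)|\to\infty$ at a finite lifetime. Continuity in $s$ follows from that of time shifts. Finally, any solution $X$ agrees with $\Phi_{s',\cdot}(X(s'))$ for $s'>s$, by uniqueness of smooth solutions. Letting $s'\downarrow s$ gives the uniqueness in item 1. ∎

## 5 Stochastic estimates

In this section, $\chi$ is either a mollifier or a *spatial* mollifier $\delta_0\otimes\rho$, with $\rho$ a Schwartz function of integral one. We write $p=(\omega,k)\in\mathbb R\times2\pi\mathbb Z^2$ for frequencies and $dp$ for the Plancherel measure. Let $\lambda(p)=i\omega+|k|^2+1$ be the symbol of $L$, and put $\langle p\rangle=|\lambda(p)|^{1/2}$ and $\hat\chi_\varepsilon(p)=\hat\chi(\varepsilon^2\omega,\varepsilon k)$.

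With $\zeta=\xi_1+i\xi_2$, let $\mathbb X^{\chi,\varepsilon}(\xi)$ be the tuple of the regular input
$$\psi=\mathcal I(\chi^\varepsilon*\zeta),\qquad\phi=\mathcal I\psi,\qquad Y=\mathcal I\big([\psi,\partial\psi]+\bar\partial M\big),$$
$$c_\varepsilon=-\mathrm{Cas}\int|\hat\chi_\varepsilon|^2\lambda^{-2}\,dq.$$
Its forcing term is $f=\chi^\varepsilon*\zeta$.

**Proposition 5.1.** *As $\varepsilon\to0$, $\mathbb X^{\chi,\varepsilon}(\xi)$ converges in $\mathcal X$ to a limit $\mathbb X(\xi)$ independent of $\chi$. The convergence holds in every $L^q(\mathbf P)$, at a polynomial rate. Moreover $c_\varepsilon\to-C_\chi$ for a mollifier, and $c_\varepsilon=0$ for a spatial mollifier.*

*Proof.* The function $\lambda^{-2}$ is the Fourier transform of the periodisation of $e^{-t}H$. Since $H$ is bounded and parabolically scale invariant, $c_\varepsilon\to-C_\chi$. In the spatial case $c_\varepsilon=0$, because $\int\lambda^{-2}d\omega=0$. Below, $\delta>0$ is much smaller than $\kappa$.

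*Step 1: contractions.* We have
$$\mathbf E[\zeta\otimes\zeta]=0,\qquad\mathbf E[\zeta(z)\otimes\bar\zeta(z')]=2\delta_0(z-z')\sum_ee\otimes e.$$
So Wick's formula only pairs $\psi$ with $\bar\psi$. The pairing inside $M$ vanishes since $[e,e]=0$. Hence $M$ and $Y$ lie in the second chaos. With $\mathcal R=1+2\Delta\mathcal I$,
$$\Xi b=\big[\psi,\,2[b,\partial^2\phi]+\tfrac12[\bar b,\mathcal R\psi]+\tfrac12[\mathcal R\bar\psi,b]\big]-c_\varepsilon b,$$
$$Z=\big[\psi,\,2\partial\mathcal I[\psi,\partial\psi]+\tfrac12\mathcal R[\bar\psi,\psi]\big]-c_\varepsilon\psi.$$
The only remaining contraction pairs the outer $\psi$ with $\bar\psi$. The symbol of $\mathcal R$ is $\hat{\mathcal R}=(2-\bar\lambda)/\lambda$, so that
$$\hat{\mathcal R}|\lambda|^{-2}=2\lambda^{-1}|\lambda|^{-2}-\lambda^{-2}.$$
The contribution of the last term is exactly $c_\varepsilon$. Define
$$n_\varepsilon(p)=\int\frac{|\hat\chi_\varepsilon(q)|^2}{|\lambda(q)|^2}\Big(\hat{\mathcal R}(p+q)-\hat{\mathcal R}(q)+\frac2{\lambda(q)}\Big)\,dq.$$
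Then $\mathbf E\,\Xi=n_\varepsilon(0)\,\mathrm{Cas}$, and the first-chaos part of $Z$ is the Fourier multiplier $n_\varepsilon\mathrm{Cas}$ applied to $\psi$. Since
$$|\hat{\mathcal R}(p+q)-\hat{\mathcal R}(q)|\lesssim1\wedge(\langle p\rangle/\langle q\rangle),$$
we have $|n_\varepsilon(p)|\lesssim\langle p\rangle^\delta$.

*Step 2: Hölder norms.* The set $\{\langle q\rangle\le R\}$ has measure of order $R^4$. Splitting the integral into dyadic regions gives
$$\int\langle q\rangle^{-\beta}\langle p-q\rangle^{-\beta'}dq\lesssim\langle p\rangle^{4-\beta-\beta'}\qquad(\beta,\beta'<4<\beta+\beta').$$
The spectral density of a Wick product is bounded by a multiple of the convolution of the densities of its factors. The densities of $\psi$ and $\nabla^2\phi$ are $\lesssim\langle p\rangle^{-4}$.

We thus obtain the bound $\langle p\rangle^{-4+O(\delta)}$ for $M$ and $\Xi-\mathbf E\,\Xi$, and $\langle p\rangle^{-2+O(\delta)}$ for $[\psi,\partial\psi]$. This gives $\langle p\rangle^{-6+O(\delta)}$ for $Y$, and then $\langle p\rangle^{-4+O(\delta)}$ for the third-chaos part of $Z$. By Step 1, the first-chaos part obeys the same bound.

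Next, $|\hat\chi_\varepsilon(q)-1|\lesssim(\varepsilon\langle q\rangle)^\delta$. So the same bounds hold, with an extra factor $\varepsilon^{2\delta}$, for the difference of the objects built from $(\chi,\varepsilon)$ and $(\chi',\varepsilon')$ with $\varepsilon'\le\varepsilon$. Likewise, $n_\varepsilon(0)$ converges at rate $\varepsilon^\delta$.

Suppose a stationary field in a fixed chaos has density $\lesssim\nu^2\langle p\rangle^{-4-2\gamma}$, with $\gamma>-\frac12$. By hypercontractivity, the time increments of its $j$-th block have $L^q$ norms
$$\lesssim\nu|t-s|^{\vartheta/2}2^{-j(\gamma-\vartheta)},\qquad0\le\vartheta\le\tfrac12.$$
Kolmogorov's criterion now gives the Cauchy property in all the norms of $\mathcal X$ except that of $\Omega^1_\alpha$.

*Step 3: the norm of $\Omega^1_\alpha$.* View segments and boundaries of triangles as vector-valued measures. For $s\in(\frac12,1)$, the inner product of $H^{-s}$ has a kernel $\lesssim|x-y|^{2s-2}$, so $\|\ell\|_{H^{-s}}\lesssim|\ell|^s$. Thus $\|\partial Q\|_{H^{-3/4}}\lesssim1$, while $\|\partial Q\|_{H^{-1}}\lesssim|Q|^{1/2}$ by Stokes' theorem.

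By interpolation, the measures $J=|\ell|^{-\alpha}\ell$ and $J=|Q|^{-\alpha/2}\partial Q$ are bounded in $H^{-1+3\delta}$. Testing against smooth forms, and using Stokes' theorem again, shows that they are Hölder continuous in $H^{-4}$ as functions of the vertices. They are therefore Hölder continuous in $H^{-1+2\delta}$.

Let $\tilde\psi$ be the difference of two approximations as in Step 2. Its spectral density gives, for any distribution $J$,
$$\mathbf E|\tilde\psi(t)(J)|^2+|t-s|^{-\delta}\,\mathbf E|(\tilde\psi(t)-\tilde\psi(s))(J)|^2\lesssim\varepsilon^{2\delta}\|J\|^2_{H^{-1+2\delta}}.$$
Apply Kolmogorov's theorem to this Gaussian field, indexed by time and the vertices. It bounds every $L^q$ norm of $\sup_{t\le T}|\tilde\psi(t)|_\alpha$ by a multiple of $\varepsilon^\delta$. ∎

We write $\Phi^{C_1,C_2}(X_\circ;\xi)$ for the solution with input $\mathbb X(\xi)$. Propositions 4.2 and 5.1 give the following.

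**Corollary 5.2.** *The solution of $\mathrm{SYM}(C_1,C_2;\chi^\varepsilon*\xi)$ converges in probability in $\mathcal S^{\rm sol}$ to $\Phi^{C_1-C_\chi,C_2}(X_\circ;\xi)$. Here $C_\chi=0$ for a spatial mollifier.*

Taking $g_\circ=1$, so that $g\equiv1$, proves Theorem 2.2. When $C_2=0$, the $A$-component does not depend on $g_\circ$ during the lifetime of the pair.

For a spatial mollifier, the convergence along $\varepsilon=2^{-n}$ holds almost surely, simultaneously for all starting times and initial conditions. Hence $\Phi_{s,t}$ is a Borel function of the initial condition and of the noise on $[s,t]$, and it is compatible with time shifts.

## 6 Gauge covariance

### 6.1 An involution and a commutator estimate

Define $\iota(A,g)=(A^{g^{-1}},g^{-1})$. By Lemma 3.1, this is a continuous involution of $\mathcal S$ which preserves bounded sets. It therefore acts continuously on $\mathcal S^{\rm sol}$.

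**Lemma 6.1.** *$X=(A,g)$ solves $\mathrm{SYM}(C_1,C_2;f)$ if and only if $\iota X$ solves $\mathrm{SYM}(C_1,C_1-C_2;\mathrm{Ad}_g^{-1}f)$.*

*Proof.* Let $U=\mathrm{Ad}_g^{-1}$, and mark the objects associated with $\iota X$ by primes. Then
$$D_j'U=UD_j,\qquad F'=UF,\qquad h'=-Uh,\qquad UA=A'+h'.$$
It follows that $(\partial_tg')g'^{-1}=-UD_jh_j=D_j'h_j'$, and that
$$\partial_tA_i'=U\partial_tA_i-D_i'D_j'h_j',\qquad U\partial_jA_j=UD_jA_j=\partial_jA_j'+D_j'h_j'.$$
The two occurrences of $D_i'D_j'h_j'$ cancel, and $U(C_1A+C_2h)=C_1A'+(C_1-C_2)h'$. ∎

From now on we fix an admissible filtration. We also fix a spatial mollifier $\rho$, and write $\rho^\varepsilon$ for the operator of convolution at scale $\varepsilon$.

A *rotation* is a predictable process $V$ with values in $C(\mathbb T^2,O(\mathfrak g))$. Let $V\xi$ be the Itô product at positive times and $\xi$ at negative times. By Lévy's theorem, $V\xi$ is a white noise for the same filtration. If $V_n\to V$ locally uniformly in probability, then $V_n\xi\to V\xi$ in probability.

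The next lemma is the key to covariance. Let $W=W_1+iW_2$ be the cylindrical Wiener process of $\zeta$, and put $\delta=\kappa/10$.

**Lemma 6.2.** *Let $\Theta_t$ be predictable operators on $L^2(\mathbb T^2,\mathfrak g)$, with smooth kernels whose derivatives are locally bounded in time. Suppose that $\|\Theta_t\|_{L^2\to H^{1-\delta}}\le\nu$ for a constant $\nu$. Set*
$$z(t)=\int_0^tP_{t-s}\Theta_s\,dW_s,\qquad\psi=\mathcal I(\rho^\varepsilon\zeta).$$
*Then, on bounded time intervals and uniformly in $\varepsilon$, all $L^q(\mathbf P)$ norms of*
$$\|z\|_{C(\mathcal C^{1-\kappa})\cap C^{1/5}(\mathcal C^{3\kappa})}\quad\text{and}\quad\|[\psi,\partial z]\|_{L^{1/\kappa}(\mathcal C^{-\kappa})}$$
*are $O(\nu)$.*

*Proof.* Let $K$ be a translate of the kernel of $\Delta_j$. It satisfies $\|K\|_{H^\gamma}\lesssim2^{j(1+\gamma)}$ and $\|K\|_{L^p}\lesssim2^{j(2-2/p)}$. The Burkholder–Davis–Gundy inequality and Plancherel's identity give
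$$\|\langle z(t)-z(s),K\rangle\|_{L^q}\lesssim\nu|t-s|^{\vartheta/2}\|K\|_{H^{\delta+\vartheta-2}},\qquad0\le\vartheta\le1.$$
Kolmogorov's criterion with $\vartheta=4\delta$ and $\vartheta=\frac12$ proves the first claim, even with $1-6\delta$ in place of $1-\kappa$.

Now fix $t$, and consider the martingales $x_s=P_{t-s}\psi(s)$ and $y_s=\partial P_{t-s}z(s)$ for $s\in[0,t]$. Both are integrals of complex-linear operators against $W$. The complex-bilinear bracket of $W_1+iW_2$ with itself vanishes, so $x$ and $y$ have zero covariation. Since $y_0=0$,
$$[\psi,\partial z](t)=\int_0^t[dx_s,y_s]+\int_0^t[x_s,dy_s].$$
Tested against $K$, the right-hand side has quadratic variation bounded by a multiple of
$$\int_0^t\Big(\|P_r(Ky_s)\|_{L^2}^2+\nu^2\|P_r(Kx_s)\|_{H^\delta}^2\Big)ds,\qquad r=t-s.$$
Choose $p$ with $2-2/p=8\delta$. We have
$$\|P_r\|^2_{L^p\to H^\delta}\lesssim r^{-1+7\delta},\qquad\|x_s\|_\infty\lesssim r^{-3\delta}\|\psi(s)\|_{-6\delta},\qquad\|y_s\|_\infty\lesssim r^{-3\delta}\|z(s)\|_{1-6\delta}.$$
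The resulting singularity $r^{-1+\delta}$ is integrable. The moments of $\|\psi(s)\|_{-6\delta}$ are bounded uniformly in $\varepsilon$, as in Proposition 5.1. Therefore
$$\|\langle[\psi,\partial z](t),K\rangle\|_{L^q}\lesssim\nu\|K\|_{L^p}\lesssim\nu2^{8\delta j}.$$
Besov embedding and integration in $t$ prove the second claim. ∎

### 6.2 Covariance of the limit

**Proposition 6.3.** *Let $X=(A,g)=\Phi^{C_1,C_2}(X_\circ;\xi)$, where $X_\circ$ is $\mathscr F_0$-measurable. Let $\tau<T[X]$ be a bounded stopping time, and let $V$ be a rotation equal to $\mathrm{Ad}_g^{-1}$ on $(0,\tau]$. Then, almost surely,*
$$\iota X=\Phi^{C_1,C_1-C_2}(\iota X_\circ;V\xi)\quad\text{on }[0,\tau].$$

*Proof.* Let $X^\varepsilon=(A^\varepsilon,g^\varepsilon)$ solve $\mathrm{SYM}(C_1,C_2;\rho^\varepsilon\xi)$. Fix $s>0$ and put
$$\tau_\varepsilon=\tau\wedge\inf\{t\ge s:|A^\varepsilon(t)|_\alpha+\|g^\varepsilon(t)\|_{C^1}\ge|\log\varepsilon|\}.$$
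By Corollary 5.2 and Proposition 4.2(3), $\mathbf P(\tau_\varepsilon=\tau)\to1$. Let $V_\varepsilon$ equal $\mathrm{Ad}_{g^\varepsilon}^{-1}$ on $(s,\tau_\varepsilon]$ and $V$ elsewhere. The white noises $\xi_\varepsilon=V_\varepsilon\xi$ then converge to $V\xi$ in probability.

Set $\Theta=V_\varepsilon\rho^\varepsilon V_\varepsilon^{-1}-\rho^\varepsilon$ on $(s,\tau_\varepsilon]$, and $\Theta=0$ elsewhere. Its kernel is
$$\rho^\varepsilon(x-y)\big(V_\varepsilon(x)V_\varepsilon(y)^{-1}-1\big).$$
By Schur's test, its norm on $L^2$ is $\lesssim\varepsilon|\log\varepsilon|$, and its norm from $L^2$ to $H^1$ is $\lesssim|\log\varepsilon|$. So Lemma 6.2 applies, for the noise $\xi_\varepsilon$, with $\nu\lesssim\varepsilon^\delta|\log\varepsilon|$.

By Lemma 6.1, on $[s,\tau_\varepsilon]$ the pair $\iota X^\varepsilon$ solves the system with parameters $(C_1,C_1-C_2)$ and forcing
$$V_\varepsilon\rho^\varepsilon\xi=\rho^\varepsilon\xi_\varepsilon+\Theta\xi_\varepsilon.$$
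The pathwise and Itô products agree here, since $g^\varepsilon$ is $C^1$ in time. This forcing comes from the regular input obtained from $\mathbb X^{\rho,\varepsilon}(\xi_\varepsilon)$ by replacing $Y$ with $Y+z$. The only other change is that $Z$ becomes $Z+2[\psi,\partial z]$.

Both changes tend to zero by Lemma 6.2. Since $\xi_\varepsilon$ has the law of $\xi$, Proposition 5.1 gives $\mathbb X^{\rho,\varepsilon}(\xi_\varepsilon)-\mathbb X(\xi_\varepsilon)\to0$ in probability. By Lemma 1.1, $\mathbb X(\xi_\varepsilon)\to\mathbb X(V\xi)$. The continuity of $\Phi$ now yields
$$\iota X(t)=\Phi^{C_1,C_1-C_2}_{s,t}(\iota X(s);V\xi),\qquad s\le t\le\tau.$$
It remains to let $s\downarrow0$. ∎

Since $\Phi$ involves only the noise after its starting time, the proposition also applies from a stopping time on. One simply attaches an independent past to the shifted noise.

### 6.3 The mollified systems

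*Proof of Theorem 2.3, item 1.* For $f\in C([0,T],\mathcal C^2)$, let $g[f]$ be the gauge component of the solution of $\mathrm{SYM}(C,C-C';f)$. It is given by Proposition 4.2 with $\psi=\phi=0$ and $Y=\mathcal I_0f$. Parabolic bootstrapping on $[t/2,t]$ extends the bounds in that proof to
$$\|g(t)\|_{1+2\kappa}+t\|\partial_tg(t)\|_{1+2\kappa}\lesssim t^{-\theta(2\kappa)},$$
together with the corresponding local Lipschitz bounds in $f$. Since $2\theta(2\kappa)<\frac13$, the same bounds hold for $\mathrm{Ad}_g$ with right-hand side $t^{-1/3}$.

The path $W_t=\int_0^t\xi$ belongs to $C^{2/5}_{\rm loc}(\mathcal C^{-1-\kappa})$, and $\int_0^t\chi^{\varepsilon'}*\xi$ converges to it almost surely in that space. After an integration by parts in time, (2.3) reads
$$f(t,x)=\chi^\varepsilon*(\mathbf 1_{t<0}\xi)(t,x)-\int_0^t\!\!\int_{\mathbb T^2}\partial_s\big(\chi^\varepsilon(t-s,x-y)\,\mathrm{Ad}_{g[f](s,y)}\big)W_s(y)\,dy\,ds.$$
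There are no boundary terms, because $\chi^\varepsilon(0,\cdot)=0$ and $\|W_s\|_{-1-\kappa}\lesssim s^{2/5}$. The integrand is $O(s^{-14/15})$. With the same weight, it is locally Lipschitz in $W$ and in $f|_{[0,s]}$.

Picard iteration for this Volterra equation gives a unique maximal solution on an interval $[0,T^*)$. It is adapted, and it depends continuously on $W$ on compact subintervals. It can be continued past $T^*$ if $f$ extends continuously to $T^*$ and the solution driven by this extension has not exploded.

Such an extension of $f$ always exists. For $\varepsilon'>0$, this is because $\mathrm{Ad}_g$ is orthogonal. In the limit, $f=\chi^\varepsilon*(\hat V\xi)$, where the rotation $\hat V$ equals $\mathrm{Ad}_{\hat g}$ before $T^*$ and $1$ afterwards. This is a mollified white noise, hence smooth. So $T^*$ is the explosion time in $\mathcal S$, and the convergence holds in $\mathcal S^{\rm sol}$.

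*Item 2.* By Lemma 6.1, $\iota(B,g)$ is the solution of $\mathrm{SYM}(C,0;\chi^\varepsilon*\xi)$. Corollary 5.2 gives
$$(B,g)\to\iota\Phi^{C-C_\chi,0}(\iota X_\circ;\xi).$$
We claim that, in probability,
$$\hat X^\varepsilon=(\hat A,\hat g)\to X^*:=\iota\Phi^{C-C_\chi,\,C'-C_\chi}(\iota X_\circ;\xi).\tag{6.1}$$
For $X\in\mathcal S^{\rm sol}$, let $\tau_R(X)=R\wedge\inf\{t:|X(t)|\ge R\}$. It suffices to prove uniform convergence in probability on $[0,\tau_{R-1}(X^*)]$ for every large $R$.

By item 1, $\hat X^\varepsilon$ solves the system with additive forcing $\chi^\varepsilon*\xi_\varepsilon$, where $\xi_\varepsilon=\hat V\xi$ is a white noise. Let
$$X_\varepsilon=(A_\varepsilon,g_\varepsilon)=\Phi^{C-C_\chi,\,C-C'}(X_\circ;\xi_\varepsilon),\qquad\tau_\varepsilon=\tau_R(X_\varepsilon).$$
The joint law of $(\hat X^\varepsilon,X_\varepsilon)$ is the same as in Corollary 5.2. Hence $\hat X^\varepsilon-X_\varepsilon\to0$ in probability, uniformly on $[0,\tau_\varepsilon]$.

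Let $V$ equal $\mathrm{Ad}_{g_\varepsilon}^{-1}$ on $(0,\tau_\varepsilon]$ and $\hat V^{-1}$ afterwards. Then $V\hat V\to1$, so the white noises $V\xi_\varepsilon$ converge to $\xi$. By Lemma 1.1,
$$X^*_\varepsilon:=\iota\Phi^{C-C_\chi,\,C'-C_\chi}(\iota X_\circ;V\xi_\varepsilon)\to X^*.$$
Proposition 6.3 says that $X_\varepsilon=X_\varepsilon^*$ on $[0,\tau_\varepsilon]$. In particular, $\tau_\varepsilon=\tau_R(X_\varepsilon^*)$, which is at least $\tau_{R-1}(X^*)$ with probability tending to one. This proves (6.1), and hence item 2.

*Item 3.* Suppose that the two limits agree modulo the kernel of the action. After applying $\iota$, we have two solutions with the same input, the same $A$ and the same $h$. They therefore have the same $u$ and $w$.

Subtracting the first equations in (4.1) gives $(C'-C_\chi)h(t)=0$ for small $t>0$, and so also for $t=0$. If this holds for $g_\circ=\exp(\sin(2\pi x_1)e)$ for every basis vector $e$, then $C'=C_\chi$. ∎

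### 6.4 Construction of the Markov process

*Proof of Theorem 2.5. Existence.* The function $\mathfrak r$ is continuous by Section 3.2, so the set
$$O=\{A:|A|_\alpha<\mathfrak r(A)+3\}$$
is open. Fix a dense sequence $(k_n)$ in $\mathfrak G$. To *reset* $A$ is to replace it by $A^{k_n}$, for the first $n$ such that $|A^{k_n}|_\alpha<\mathfrak r(A)+1$.

Define the *canonical process* by following $\Phi$ and resetting whenever the state is outside $O$, including at time $0$. It is sent to $\dagger$ when $\Phi$ explodes or the resets accumulate. If $\Phi$ explodes inside $O$, then $\mathfrak r\to\infty$.

Suppose instead that the resets accumulate at $T^*<\infty$. By Proposition 4.2(3) and the strong continuity of the contractions $P_t$, for each $R$ there is a random $\eta>0$ such that
$$|\Phi_{s,t}(B)|_\alpha\le|B|_\alpha+1\qquad\text{if }|B|_\alpha\le R+3,\quad s\le T^*,\quad s\le t\le s+\eta.$$
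Assume that $\mathfrak r(A(t))\le R$ at some time $t\in(T^*-\eta,T^*)$, so that $|A(t)|_\alpha\le R+3$. The norm grows by at most $1$ before the next reset, and the reset lowers it by at least $2$. Repeating this argument makes the norm negative, which is impossible. Hence $\mathfrak r(A(t))\to\infty$ as $t\uparrow T^*$.

The canonical process is thus generative. It is a time-homogeneous Markov process by the flow property. Its projection lies in $\mathfrak O^{\rm sol}$, because $D(x,\pi0)\ge\mathfrak r(x)$.

*Uniqueness.* Let $\tilde A$ be generative, with noise $\tilde\xi$, lifetime $\tilde T$ and initial condition gauge equivalent to $A_\circ$. We construct an adapted process $g$ and set $A=\tilde A^{g^{-1}}$. Choose $g(0)$ so that $A(0)=A_\circ$, and use the following rules.

- Between jumps, $(\tilde A,g)$ follows $\Phi^{0,0}$, driven by $\tilde\xi$.
- When $\tilde A$ jumps to $\tilde A^k$, replace $g$ by $kg$. This leaves $A$ unchanged.
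- When $A$ is outside $O$, and its reset is $A^k$, replace $g$ by $gk^{-1}$.

This defines $g$ up to a stopping time $\tau\le\tilde T$, at which either the pair explodes or the jumps accumulate. Let $\xi=V\tilde\xi$, where $V=\mathrm{Ad}_{g(t-)}^{-1}$ before $\tau$ and $V=1$ afterwards. Apply Proposition 6.3 from each jump time. It shows that, on $[0,\tau)$, $A$ is the canonical process started from $A_\circ$ and driven by the white noise $\xi$.

Suppose that $\tau<\tilde T$. Then $\tilde A$ is bounded on $[0,\tau]$ and has finitely many jumps there. Since $|A|_\alpha\le\mathfrak r(\tilde A)+3$, the process $A$ is bounded too, and so is $g$ by (3.1). The pair therefore does not explode. The resets cannot accumulate either, since $\mathfrak r(A)$ stays bounded. Thus $\tau=\tilde T$.

If $\tilde T<\infty$, then $\mathfrak r(A)=\mathfrak r(\tilde A)\to\infty$, so the canonical process also dies at $\tilde T$. Hence $\pi\tilde A$ has the law of the projected canonical process started from $A_\circ$.

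*The Markov property.* Call this law $\mathbf P^x$, where $x=\pi A_\circ$. The Markov property of the canonical process shows that the conditional law of $\pi A(t+\cdot)$ given $\mathscr F_t$ is $\mathbf P^{\pi A(t)}$.

Finally, $A_\circ\mapsto\mathbf P^{\pi A_\circ}$ is Borel, and $\pi$ is a continuous surjection between Polish spaces. By Suslin's theorem that a set which is analytic and co-analytic is Borel [Kec95], the map $x\mapsto\mathbf P^x$ is Borel. ∎
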